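\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\1{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Riesz bases and Fourier frames]{Riesz bases of exponentials on boundaries of polytopes and Fourier frames on strictly convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the surface measure on the boundary of every convex polytope in $\R^d$, $d\geq2$, admits a Riesz basis of exponentials. Iosevich, Lai, Liu and Wyman constructed Fourier frames for these measures, but the existence of a Riesz basis was open even for the square, for which we give an explicit one. The theorem covers polytopes, such as the tetrahedron, none of whose facets has a Riesz basis of exponentials. The key ingredients are a Riesz basis on each facet consisting of short exponential sums, and a way of simulating such a sum by a chain of single exponentials.

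We also construct, in every dimension, a closed strictly convex hypersurface that is $C^{1,\alpha}$ for all $\alpha<1$ and admits a Fourier frame. Thus the non-existence theorems for closed smooth convex surfaces do not extend to any regularity class below $C^{1,1}$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Riesz bases for surface measures}
Let $\sigma$ be the surface measure on a hypersurface $\Gamma\subset\R^d$, and write $e_\lambda(x):=e^{2\pi i\lambda\cdot x}$. The system $\{e_\lambda\}_{\lambda\in\Lambda}$ is a Fourier frame on $\Gamma$ if
$$\sum_{\lambda\in\Lambda}|\widehat{f\,d\sigma}(\lambda)|^2\approx\|f\|_{L^2(\sigma)}^2,\quad\forall\,f\in L^2(\sigma).$$
It is a Riesz basis if it is the image of an orthonormal basis under a bounded invertible operator, that is, a frame without redundancy.

Lev \cite{Lev18} observed that small spherical caps have Fourier frames. Iosevich, Lai, Liu and Wyman \cite{ILLW22} proved that the boundary of every polytope has one, and that the sphere has none. On the other hand, Kolountzakis and Lai \cite{KL25} showed that a closed polygonal line has no orthogonal basis of exponentials, and not even a tight frame. The case of Riesz bases, which lies between these results, has remained open. Prompted by a question of Iosevich, Lai and Sheynis \cite{LS23} asked whether the boundary of the square has a Riesz basis of exponentials, and ruled out a natural class of periodic candidates.

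We answer this question for all convex polytopes in all dimensions.

\begin{thm}\label{thm-main}
Suppose $\Gamma$ is the boundary of a convex polytope with nonempty interior in $\R^d$, $d\geq2$. Then the surface measure on $\Gamma$ admits a Riesz basis of exponentials.
\end{thm}

By \cite{KL25}, the basis cannot be orthogonal when $d=2$. The theorem contrasts with the situation for domains. Symmetric polytopes with symmetric faces of all dimensions have Riesz bases of exponentials \cite{DL22}, but there are sets with none \cite{KNO23}, and Ortega-Cerd\`a \cite{OC26} recently proved that triangles are among them; see also \cite{Wan26}. So the boundary of a tetrahedron has a Riesz basis of exponentials although none of its four faces does.

For the square the basis is explicit. So is a basis for the ``plus space'', whose existence was also open (see \cite{LLP21}\cite{LS23}).

\begin{thm}\label{thm-square}
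For $\Lambda\subset\R^2$ let $\Lambda^t:=\{(b,a):(a,b)\in\Lambda\}$. The exponentials with frequencies in $\Lambda\cup\Lambda^t$ form a Riesz basis
\begin{enumerate}[(i)]
\item on the boundary of $[0,1]^2$, if $\Lambda=\{(k,6k+\frac16),(k,6k+\frac{17}6):k\in\Z\}$;
\item on $([-\frac12,\frac12]\times\{0\})\cup(\{0\}\times[-\frac12,\frac12])$, if $\Lambda=\{(2k+\frac13,4k),(2k-\frac13,4k+2):k\in\Z\}$.
\end{enumerate}
\end{thm}

In general one cannot start from exponential bases on the facets, since there may be none. We use the following substitute.

\begin{thm}\label{thm-sparse}
Suppose $F\subset\R^n$ is a convex polytope with nonempty interior. Then there exist $s\in\N$ and a Riesz basis of $L^2(F)$ of the form
$$g_i=\sum_{r=1}^s a_{ir}e_{\xi_{ir}},\qquad \sup_{i,r}|a_{ir}|<\infty,$$
such that every unit ball contains $\xi_{ir}$ for a bounded number of pairs $(i,r)$.
\end{thm}

To pass from Theorem \ref{thm-sparse} to Theorem \ref{thm-main}, we use the fact that moving $\lambda$ along the normal of a facet changes $e_\lambda$ on that facet only by a constant. This is also the source of the frames in \cite{Lev18}\cite{ILLW22}, where the contributions to the other facets are overcome by oversampling. A basis leaves no room for that. Instead, we replace each $g_i$ by a chain of frequencies along a polygonal path whose edges are normal to facets. The chain spans $g_i$, up to an error of very high frequency, together with some functions of very high frequency that become basis elements themselves. The errors are taken up by further chains, and the resulting infinite system is invertible.

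\subsection{Fourier frames on strictly convex surfaces}
The non-existence theorem in \cite{ILLW22} holds for closed smooth convex surfaces of positive curvature. Chen and Liu \cite{CL25} removed the convexity assumption. Fan and Liu \cite{FL26} treated smooth convex surfaces of finite type on which at most one principal curvature vanishes at each point. These results suggest that a closed convex surface needs flat pieces or corners in order to have a Fourier frame. We show that this is false.

\begin{thm}\label{thm-strict}
Let $d\geq2$, and let $\omega$ be continuous, concave and strictly increasing on $[0,\infty)$, with $\omega(0)=0$ and $\omega(t)/t\to\infty$ as $t\to0$. Then there exists a closed, centrally symmetric, strictly convex $C^1$ hypersurface in $\R^d$ whose Gauss map has modulus of continuity $O(\omega)$ and whose surface measure admits a Fourier frame.
\end{thm}

With $\omega(t)=t\log(1/t)$ near $0$, the surface is $C^{1,\alpha}$ for all $\alpha<1$. Its Gauss map is a homeomorphism onto $S^{d-1}$.

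\subsection*{Organization.} Theorems \ref{thm-square} and \ref{thm-sparse} are proved in Sections \ref{sec-square} and \ref{sec-sparse}. In Section \ref{sec-main} we use them to prove Theorem \ref{thm-main}. Section \ref{sec-strict}, which is independent of the others, contains the example for Theorem \ref{thm-strict}.

\subsection*{Notation.} We write $e(t):=e^{2\pi it}$. A countable family $(g_i)$ in a Hilbert space is identified with the operator $G:c\mapsto\sum c_ig_i$ on $\ell^2$, and $[G,G']$ is the union of two families. Norms and limits of families are operator norms and norm limits. A family is a Riesz basis exactly when $G$ is bounded and invertible, which is an open condition. Implicit constants may depend on the surface and on the objects already fixed. An estimate $O(L^{-N})$ is meant for every $N$, while an exponent $C$ does not depend on $L$ or $N$.

\section{Proof of Theorem \ref{thm-square}}\label{sec-square}
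Let $\zeta=e(1/6)$. The vectors $(1,\zeta),(1,\bar\zeta)$ form a basis of $\C^2$, and
\begin{equation}\label{eq-third}
(1,1)=c\,(1,\zeta)+\bar c\,(1,\bar\zeta),\qquad c=\tfrac12-\tfrac{i}{2\sqrt3},\qquad 2|c|^2=\tfrac23.
\end{equation}
Let $H$ and $B$ be the restrictions of $(e_\lambda)_{\lambda\in\Lambda}$ to the horizontal and the vertical part of the curve. By symmetry, the whole system is the operator
$$\begin{pmatrix}H&B\\B&H\end{pmatrix}.$$
So it suffices to show that $H$ is invertible and $\|H^{-1}B\|<1$.

In (i), identify functions on a pair of opposite sides with $L^2([0,1];\C^2)$. Then $H$ consists of the functions $e(kt)(1,\zeta^{\pm1})$, so it is invertible. The family $B$ consists of functions $e(\mu t)(1,1)$, where the numbers $\mu$ are $\frac83$-separated. For $\delta$-separated frequencies, Montgomery and Vaughan \cite{MV74} proved
$$\int_0^1\Big|\sum c_\mu e(\mu t)\Big|^2dt\leq(1+\delta^{-1})\sum|c_\mu|^2.$$
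Together with \eqref{eq-third}, this gives $\|H^{-1}B\|^2\leq\frac23\cdot\frac{11}8<1$.

In (ii), comparing the values at $t$ and $t+\frac12$ shows that every $f\in L^2([-\frac12,\frac12])$ is uniquely and boundedly of the form $f_+(t)e(t/3)+f_-(t)e(-t/3)$, with $f_\pm$ of period $\frac12$. So $H$ is invertible. The operator $B$ is an isometry onto the functions $f$ of period $\frac12$, and for these $|f_\pm|=|c||f|$ by \eqref{eq-third}. Hence $\|H^{-1}B\|^2=\frac23$.

\section{Proof of Theorem \ref{thm-sparse}}\label{sec-sparse}
We first find a basis for the direct sum of $L^2(F)$ and infinitely many $L^2$ spaces of half-spaces. Then we absorb the half-spaces into $F$. The second step follows the pattern of Voiculescu's theorem \cite{Voi76}, and uses Arveson's convexity argument for almost commuting cutoffs \cite{Arv77}.

\subsection{Packets}
Let $\mathcal A$ be a countable set. A \emph{packet family} in $L^2(\R^n;\ell^2(\mathcal A))$ is a family
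$$e_{\xi_i}(y)\,\psi_i(y-y_i)\,\delta_{a_i},$$
where $\{\psi_i\}$ is bounded in the Schwartz space, and the number of $i$ with $\psi_i\ne0$, with $a_i$ given, and with $(y_i,\xi_i)$ in a given unit ball, is uniformly bounded. By Schur's test, its norm is controlled by this bound and a Schwartz seminorm. Hence it is a limit of packet families in which all $\psi_i$ are supported in one ball, and also of those in which all $\widehat{\psi_i}$ are.

Call a family \emph{tame} if it is a limit of finite sums of packet families. Call a bounded operator \emph{admissible} if it maps tame families to tame families. Operators induced by injections between subsets of the index sets $\mathcal A$ are admissible.

There is a tame orthonormal basis. Indeed, by \cite{CM91} there is $b\in C_0^\infty(\R)$ such that the functions $b(t-k)\cos(\pi(l+\frac12)(t-k))$, $k\in\Z$, $l\geq0$, form an orthonormal basis of $L^2(\R)$, and one takes tensor products.

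It suffices to find a tame family in $L^2(\R^n)$ whose restriction to $F$ is a Riesz basis. To see this, approximate it by a finite sum of packet families with the $\psi_i$ supported in one ball. Only packets with bounded $y_i$ meet $F$. Expand their windows $\psi_i(\cdot-y_i)$ in Fourier series on one large cube, and truncate at a large fixed degree. This gives a family of the required form, as close to the Riesz basis as we wish.

\subsection{Adding half-spaces}
Write $F=H_1^+\cap\dots\cap H_m^+$, with one half-space for each facet of $F$, and let $H_i^-$ be the complement of $H_i^+$. Let $P$ be multiplication by $\1_F$ on $L^2(\R^n)$. Put $\ell^2=\ell^2(\{0,1,\dots\})$ and $\mathcal K=L^2(\R^n;\ell^2)^{2m}$, with summands indexed by $(i,\pm)$. Let $\Pi$ be the projection that multiplies the summand $(i,\pm)$ by $\1_{H_i^\pm}$.

With $(Sx)(k)=x(k+1)$, define an admissible operator
$$A:L^2(\R^n;\ell^2)^m\to L^2(\R^n)\oplus\mathcal K$$
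as follows. The first component of $A(x_1,\dots,x_m)$ is the coordinate $x_1(0)$. The component $(i,-)$ is $x_i$. The component $(i,+)$ is
$$x_i-x_{i+1}\quad\text{if }i<m,\qquad x_m-x_1+Sx_1\quad\text{if }i=m.$$
We claim that
\begin{equation}\label{eq-cycle}
(P\oplus\Pi)A\ \text{ is an isomorphism onto the range of }P\oplus\Pi.
\end{equation}
This can be checked at each $y\in\R^n$, and there are finitely many cases. If $y\in F$, the data are $x_1(0)$ and all the components $(i,+)$. The latter add up to $Sx_1$, so arbitrary data determine $x_1$ and then all $x_i$. If $y\notin F$, the data are one component for each $i$, and at least one of them is some $x_i$ itself. The other equations then determine $x_{i-1},x_{i-2},\dots$ in cyclic order. This proves \eqref{eq-cycle}.

\subsection{Absorbing half-spaces}
\begin{lem}\label{lem-absorb}
For every $\epsilon>0$ there is an isometry $V:\mathcal K\otimes\ell^2\to L^2(\R^n)$ such that $V$ and $V^*$ are admissible and $\|PV-V(\Pi\otimes I)\|<\epsilon$.
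\end{lem}

\begin{proof}
An element of $\mathcal K\otimes\ell^2$ is a sequence of scalar functions $f_a$, and $\Pi\otimes I$ multiplies $f_a$ by $\1_{H_a}$, where $H_a$ is one of the $H_i^\pm$. Take $\sum_z\psi_z^2=1$, where the $\psi_z$ are the translates of one real bump function by a fine lattice, supported in small balls $B_z$. For each $(a,z)$ there is a map $\tau_{a,z}(y)=\pm y+y_{a,z}$ with
$$\1_F\circ\tau_{a,z}=\1_{H_a}\quad\text{a.e. on }B_z.$$
Indeed, if $B_z$ meets $\partial H_a$, we send a point of the intersection to a fixed relative interior point of the corresponding facet of $F$. Otherwise we send $B_z$ into $F$ or into its complement. Thus
$$V_0f:=\big((\psi_zf_a)\circ\tau_{a,z}^{-1}\big)_{a,z}$$
is an isometry with $(P\otimes I)V_0=V_0(\Pi\otimes I)$. Both $V_0$ and $V_0^*$ split a packet supported in a ball of fixed radius into boundedly many packets, and they keep the counting bound finite. So they are admissible.

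Next fix $\phi\in C_0^\infty(\R^n)$ with $0\le\phi\le1$ and $\phi=1$ on the unit ball. The commutators $[P,\phi(D/R)]$ are compact, because $F$ is bounded, and they tend weakly to $0$ in the space of compact operators as $R\to\infty$. By Mazur's theorem, there are convex combinations of the $\phi(\cdot/R)$, with all $R$ as large as we wish, whose commutators with $P$ have arbitrarily small norm. For each index $b=(a,z)$ choose such combinations $\phi_{b,1},\phi_{b,2},\dots$ and radii $R_{b,l}$ so that
$$\supp\phi_{b,l}\subset B(0,R_{b,l}),\qquad \phi_{b,l+1}=1\text{ on }B(0,R_{b,l}+1),$$
and $\sum_{b,l}\|[P,\phi_{b,l}(D)]\|<\epsilon/\pi$. With $\phi_{b,0}=0$, put
$$\chi_{b,l}:=\sin(\tfrac\pi2\phi_{b,l})\cos(\tfrac\pi2\phi_{b,l-1}).$$
Then $\sum_l\chi_{b,l}^2=1$, and the $\chi_{b,l}$ have uniformly bounded derivatives of each order. Since $\|[P,e^{iX}]\|\le\|[P,X]\|$ for self-adjoint $X$, we have $\sum_{b,l}\|[P,\chi_{b,l}(D)]\|<\epsilon$. Choose $\lambda_{b,l}$ so that the sets $\lambda_{b,l}+\supp\chi_{b,l}$ are at distance at least $1$ from each other. Then
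$$V_1(f_b):=\sum_{b,l}e_{\lambda_{b,l}}\,\chi_{b,l}(D)f_b$$
is an isometry with $\|PV_1-V_1(P\otimes I)\|<\epsilon$. A ball of fixed radius meets boundedly many translated supports and, for given $b$, boundedly many sets $\supp\chi_{b,l}$. Testing on packets with $\widehat{\psi_i}$ supported in one ball shows that $V_1$ and $V_1^*$ are admissible. Take $V=V_1V_0$.
\end{proof}

Write $V^*f=(k_0,k_1,\dots)$ with $k_l\in\mathcal K$, and define
$$U(f,k):=(I-VV^*)f+V(k,k_0,k_1,\dots).$$
This is an admissible unitary operator from $L^2(\R^n)\oplus\mathcal K$ onto $L^2(\R^n)$, and $\|PU-U(P\oplus\Pi)\|\lesssim\epsilon$. For small $\epsilon$, $PU$ therefore maps the range of $P\oplus\Pi$ isomorphically onto $L^2(F)$, with inverse of norm at most $2$. Also $\|PUA-PU(P\oplus\Pi)A\|\lesssim\epsilon$. By \eqref{eq-cycle}, $PUA$ is an isomorphism onto $L^2(F)$ when $\epsilon$ is small. The image under $UA$ of a tame orthonormal basis is the family we need.

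\section{Proof of Theorem \ref{thm-main}}\label{sec-main}
\subsection{Lines and atoms}
Let $\nu_1,\dots,\nu_\kappa$ be unit normals of the facets, one for each parallel class. If $\kappa=2$, then $\Gamma$ bounds a parallelogram. An affine map changes arc length by a factor bounded above and below, so Theorem \ref{thm-square} applies. From now on $\kappa\geq3$.

Let $\Gamma_j$ be the union of the facets normal to $\nu_j$. It lies in the hyperplanes $\nu_j\cdot x=h_j\pm w_j/2$. Here $w_j=0$ if there is one such facet and $w_j>0$ if there are two, and we call the direction $j$ \emph{single} or \emph{double} accordingly.

If the hyperplanes $\nu_j\cdot x=h_j$ have a common point, we put the origin there, so that all $h_j=0$. Otherwise we choose the origin so that none of the numbers $h_j$, $h_j\pm w_j/2$ vanishes; in this case the vectors $(\nu_j,h_j)$ span $\R^{d+1}$. In both cases
\begin{equation}\label{eq-span}
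\R^d\times\{0\}\subset\operatorname{span}\{(\nu_j,h_j):1\le j\le\kappa\}.
\end{equation}
If all directions are single we are in the second case, since the facet hyperplanes of a bounded polytope have no common point.

By a \emph{line} we mean a line $\ell$ parallel to some $\nu_j$, and $\xi_\ell$ is its point nearest to the origin. Lines of different directions are considered infinitely far apart. An \emph{atom} is a function
$$u_{j,\lambda}:=e_\lambda\1_{\Gamma_j},$$
and we say that it lies on the line $\lambda+\R\nu_j$. Distances to atoms are distances to their lines. We have $e_\lambda=\sum_ju_{j,\lambda}$, and on the facet at height $h_j\pm w_j/2$,
\begin{equation}\label{eq-slide}
u_{j,\lambda+t\nu_j}=e(th_j)\,e(\pm tw_j/2)\,u_{j,\lambda}.
\end{equation}
The \emph{basic atoms} of a line $\ell$ of direction $j$ are $u_{j,\xi_\ell}$ and, if $j$ is double, $u_{j,\xi_\ell+\nu_j/(2w_j)}$. They form a basis of the span of the atoms on $\ell$, with constants independent of $\ell$. This span contains $e_\lambda\1_F$ for all $\lambda\in\ell$ and all facets $F\subset\Gamma_j$.

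A family $g_i=\sum_{r\le s}a_{ir}u_{ir}$, where the $u_{ir}$ are atoms, is \emph{$s$-sparse} if $\sup|a_{ir}|<\infty$ and every line is within distance $1$ of $u_{ir}$ for at most $s$ pairs $(i,r)$. The family $(u_{ir})$ then has norm $O(\sqrt s)$, by the Plancherel--P\'olya inequality. We call $(g_i)$ \emph{real} if all $a_{ir}$ are real. By Theorem \ref{thm-sparse}, $L^2(F)\subset L^2(\Gamma)$ has a sparse Riesz basis for every facet $F$.

\subsection{Real sparse bases}
The chains below produce only real coefficients, so we need a real basis. We also need to make room in it for additional elements. One lemma serves both purposes.

Call $\Psi\in C_0^\infty(\R^d)$ Hermitian if $\Psi(-x)=\overline{\Psi(x)}$. Let $E_j$ be a finite-dimensional space of smooth functions compactly supported in the relative interior of $\Gamma_j$. Let $E_j^\R$ consist of those elements that are restrictions to $\Gamma_j$ of Hermitian functions. The Fourier coefficients of a Hermitian function on a large cube centered at $0$ are real. So for each $\psi\in E_j^\R$ there are bounded real numbers $c_k$ and a constant $\gamma>0$ with
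\begin{equation}\label{eq-fourier}
\Big\|\psi-\sum_{k\in\Z^d,\,|k|\le L}c_k\,u_{j,\gamma k}\Big\|_\infty=O(L^{-N}).
\end{equation}
We call $E_j$ \emph{suitable} if the orthogonal projection of every atom onto $E_j$ lies in $E_j^\R$. If the elements of $E_j$ are supported off $-\Gamma_j$, then $E_j^\R=E_j$ and $E_j$ is suitable: take an extension $\Psi$ supported off $-\Gamma_j$ and add $\overline{\Psi(-x)}$.

Fix suitable spaces $E_j$ with orthonormal bases. For a line $\ell$ of direction $j$, let $Q_\ell$ be the orthogonal projection onto $e_{\xi_\ell}E_j$. Let $Z$ be a countable set of lines with
\begin{equation}\label{eq-thin}
\sum_{\ell,\ell'\in Z,\ \ell\ne\ell'}\dist(\ell,\ell')^{-1}\le\eta,
\end{equation}
where $\eta$ is small. Let $Z_0\subset Z$, and let $\tau:Z\to Z\setminus Z_0$ be a bijection preserving directions. Put
$$W:=I+\sum_{\ell\in Z}(e_{\xi_{\tau\ell}-\xi_\ell}-1)\,Q_\ell,$$
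and let $\Phi_0$ be the union of the bases of $e_{\xi_\ell}E_j$ over $\ell\in Z_0$.

\begin{lem}\label{lem-room}
\begin{enumerate}[(a)]
\item $[W,\Phi_0]:L^2(\Gamma)\oplus\ell^2\to L^2(\Gamma)$ is within $O(\eta)$ of a unitary operator, and $\Phi_0^*W$ is compact.
\item If $G$ is real and sparse, then for every $L\geq2$ there is a real $L^C$-sparse family $G_L$, with coefficients $O(1)$, such that $\|WG-G_L\|=O(L^{-N})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\Phi$ be the union of the bases over all $\ell\in Z$. By \eqref{eq-thin}, $\Phi^*\Phi=I+K$ with $K$ compact and $\|K\|\lesssim\eta$. Let $\tau$ and $\iota$ also denote the isometries of coefficient spaces induced by $\tau$ and by $Z_0\subset Z$. Then $[\tau,\iota]$ is unitary, $W=I+\Phi(\tau-I)\Phi^*$, and $\Phi_0=\Phi\iota$. Replacing $\Phi$ by the isometry $\Phi(I+K)^{-1/2}$ makes $[W,\Phi_0]$ unitary. Finally $\Phi_0^*W=\iota^*K(\tau-I)\Phi^*$.

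(b) For each atom $u$ occurring in $G$,
$$Wu=u+\sum_{\ell}(e_{\xi_{\tau\ell}}-e_{\xi_\ell})\,\psi_{u,\ell},\qquad\psi_{u,\ell}:=e_{-\xi_\ell}Q_\ell u\in E_j^\R,$$
and $\|\psi_{u,\ell}\|$ decays rapidly in $\dist(u,\ell)$. By Schur's test, discarding the terms with $\dist(u,\ell)>L$ costs $O(L^{-N})$. Expand the remaining $\psi_{u,\ell}$ in a fixed real basis of $E_j^\R$. The contribution of one basis element $\psi$ is $\psi$ times a family of norm $O(1)$, so replacing $\psi$ by the sum in \eqref{eq-fourier} also costs $O(L^{-N})$. Each $u$ is paired with $O(L^{d-1})$ lines $\ell$, and each $\ell$ with $O(L^{d-1})$ occurrences of atoms. So the result is $L^C$-sparse.
\end{proof}

\begin{prop}\label{prop-real}
$L^2(\Gamma)$ has a real sparse Riesz basis.
\end{prop}

\begin{proof}
For a sparse family write $g_k=\alpha_k+i\beta_k$, by taking real and imaginary parts of the coefficients.

Suppose $\Gamma=-\Gamma$. Choose one facet from each opposite pair, and let $(g_k)$ be a sparse Riesz basis on their union. Then $\overline{g_k(-x)}=\alpha_k(x)-i\beta_k(x)$ is a Riesz basis on the remaining facets. So the $\alpha_k,\beta_k$ form a Riesz basis of $L^2(\Gamma)$.

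Suppose $\Gamma\ne-\Gamma$. Then some $\Gamma_j$ carries a normalized bump function $\phi$ supported off $-\Gamma_j$. Apply Lemma \ref{lem-room} with $E_j=\C\phi$ and with infinite sets $Z_0\subset Z$ of lines of direction $j$, and write $\Phi_0=(\phi_k)$. Let $(g_k)$ be a sparse Riesz basis of $L^2(\Gamma)$, and put
$$\alpha_k':=W\alpha_k+\phi_k,\qquad\beta_k':=W\beta_k+i\phi_k.$$
The $Wg_k,\phi_k$ form a Riesz basis by (a), and so do the $Wg_k,\alpha_k'$, by a triangular change of basis. Since $\alpha_k'+i\beta_k'=Wg_k$, the $\alpha_k',\beta_k'$ form a Riesz basis. It is a limit of real sparse families, by (b) and by \eqref{eq-fourier} for $\phi$ and $i\phi$.
\end{proof}

\subsection{Chains}
A \emph{pattern} of length $s$ is a list of atoms $u_r=u_{j_r,\lambda_r}$ and real numbers $a_r$, $1\le r\le s$, with $|a_1|\geq\dots\geq|a_s|>0$. Atoms may be repeated. If all directions are single, we also require $a_1=\dots=a_s$. The \emph{sum} of the pattern is $\sum a_ru_r$.

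\begin{lem}\label{lem-chain}
For every pattern and every $R>0$ there exist a list $\Lambda$ of $O(s)$ frequencies and a set of $O(s)$ lines, divided into \emph{joints} and \emph{spare lines}, with the following properties. The lines are at distance greater than $R$ from each other and from the origin. An invertible matrix transforms $(e_\lambda)_{\lambda\in\Lambda}$ into functions
\begin{equation}\label{eq-chain}
f_0=\sum_ra_ru_r+y_0,\qquad f_v=v+\sum_rb_{vr}u_r+y_v,
\end{equation}
where $v$ runs over the basic atoms of the joints. Here $b_{vr}=O(1)$, and $y_0$, $y_v$ are combinations of basic atoms of spare lines, with coefficients $O(|a_1|)$ and $O(1)$ respectively. The entries of the matrix and of its inverse are $O(|a_1|+|a_1|^{-1})$. All constants depend only on $\Gamma$.
\end{lem}

We call $\Lambda$, together with its lines, a \emph{chain} for the pattern.

\begin{proof}
\emph{Step 1: the path.} We construct a path with vertices $p_0,p_1,\dots$ and edges $p_i-p_{i-1}=t_i\nu_{k_i}$, where $k_i\neq k_{i+1}$. It starts at $z_1$ and passes in order through vertices $z_2,\dots,z_s$, ending at $z_s$. These are its \emph{terminals}, and the part from $z_r$ to $z_{r+1}$ is its $r$-th leg. We require:
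\begin{enumerate}[(i)]
\item $z_r=\lambda_r+T_r\nu_{j_r}$ with $T_rw_{j_r}\in2\Z$, and no edge at $z_r$ has direction $j_r$;
\item each leg has an even and bounded number of edges, and consists of three consecutive parts, each of which uses all directions;
\item $|\sin(\pi t_iw_{k_i})|\geq\frac12$ whenever $k_i$ is double;
\item the sum of $t_ih_{k_i}$ over the $r$-th leg equals $T_{r+1}h_{j_{r+1}}-T_rh_{j_r}$.
\end{enumerate}
As $\kappa\geq3$, the directions $k_i$ can be chosen as in (i) and (ii). Take $T_r=0$ for now, and use \eqref{eq-span} to write $(\lambda_{r+1}-\lambda_r,0)=\sum_k\theta_k(\nu_k,h_k)$. Distribute $\theta_k$ among the edges of direction $k$ in the $r$-th leg. This can be done subject to (iii): the admitted values form a periodic set of density $2/3$, so every real number is a sum of two of them.

Choose $\rho_i\in[-1,1]\setminus\{0\}$, equal to $-1$ when $k_i$ is single, whose product over the $r$-th leg is $a_{r+1}/a_r$. This is possible by (ii) and the definition of a pattern. If $k=k_i$ is double, put $\zeta_i=e(t_iw_k/2)$ and choose real numbers $t_i',\rho_i'$ such that
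$$1+\rho_i\zeta_i+\rho_i'\zeta_i'=0,\qquad\zeta_i':=e(t_i'w_k/2).$$
Let $q_i:=p_{i-1}+t_i'\nu_k$. This identity, its conjugate, and \eqref{eq-slide} give
\begin{equation}\label{eq-joint}
u_{k,p_{i-1}}+\rho_ie(-t_ih_k)\,u_{k,p_i}+\rho_i'e(-t_i'h_k)\,u_{k,q_i}=0.
\end{equation}
Also $0<|\rho_i'|\le2$, and $|\operatorname{Im}(\zeta_i'\bar\zeta_i)|=|\operatorname{Im}\zeta_i|/|\rho_i'|\geq\frac14$. So $u_{k,p_i},u_{k,q_i}$ is a uniformly well conditioned basis for the span of the atoms on their line. If $k$ is single there is no $q_i$, and \eqref{eq-joint} holds without the last term.

Let $\Lambda$ consist of all $p_i$ and $q_i$. Through each of these points pass $\kappa$ lines. The line of direction $j_r$ through $z_r$ is called terminal. The line of direction $k_i$ through $p_{i-1},p_i,q_i$ is the $i$-th joint. For every other pair of a point and a direction, the line is spare.

\emph{Step 2: separating the lines.} Deleting the edges of direction $k$ cuts the path into \emph{$k$-blocks}, each containing at most one terminal. Call a $k$-block \emph{free} if it contains no $z_r$ with $j_r\ne k$. We may translate a free $k$-block by $t\nu_k$, where $tw_k\in2\Z$. This adds $t$ and $-t$ to the adjacent $t_i$, and adds $t$ to $T_r$ if the block contains $z_r$. So it preserves (i)--(iv) and all $\zeta_i$. Likewise, we may add to any $t_i'$ a number $t$ with $tw_{k_i}\in2\Z$.

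The configuration thus depends affinely on a parameter in a lattice. Finitely many nonconstant affine maps on a lattice can be made arbitrarily large simultaneously. So it suffices to show that each non-terminal line, and the relative position of any two of them with the same direction $j$, is changed by some move. A spare line through $q_i$ is displaced by changing $t_i'$, which moves no other point. Hence we need only consider lines through vertices.

Say that a vertex $p$ is near $z_r$ if the edges between them do not use all directions. By (ii), $p$ is near at most one terminal. Suppose the line of direction $j$ through $p$ is not terminal. Then $p$ lies in a free $k$-block with $k\ne j$. This is clear if $p$ is near no terminal. If $p$ is near $z_r$ and $j_r\neq j$, take $k=j_r$. If $p$ is near $z_r$ and $j_r=j$, then $p\ne z_r$, and we take the direction of the first edge from $z_r$ towards $p$. Translating this block displaces the line.

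Now consider a second such line, through a vertex $p'$. If the edges between $p$ and $p'$ use all directions, the block just found does not contain $p'$. Otherwise, some edge between them has a direction $k\ne j$, since $p$ and $p'$ are not the ends of one joint of direction $j$. So they lie in different $k$-blocks. These cannot both contain terminals, for then the middle part of a leg would lie between $p$ and $p'$. Hence one of them is free. In either case some move changes the relative position of the two lines.

\emph{Step 3: the change of basis.} Split $\sum_{\lambda\in\Lambda}c(\lambda)e_\lambda$ into its components on the terminal lines, the joints and the spare lines. By \eqref{eq-joint}, the value $c(p_{i-1})$ and an arbitrary component $x_i$ on the $i$-th joint determine $c(p_i)$ and $c(q_i)$ uniquely, with
$$c(p_i)=\rho_ie(-t_ih_{k_i})\,c(p_{i-1})+O(\|x_i\|),\qquad c(q_i)=O(|c(p_{i-1})|+\|x_i\|).$$
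So $c(p_0)$ and the $x_i$ are coordinates on $\C^\Lambda$. Define $f_v$ by $c(p_0)=0$, with component $v$ on the joint of $v$ and $0$ on the other joints. Define $f_0$ by $c(p_0)=a_1e(-T_1h_{j_1})$ and all $x_i=0$. Since $|\rho_i|\le1$, the coefficients $c(\lambda)$ are $O(1)$ for $f_v$ and $O(|a_1|)$ for $f_0$. For $f_0$, condition (iv) gives $c(z_r)=a_re(-T_rh_{j_r})$, so $c(z_r)u_{j_r,z_r}=a_ru_r$ by (i) and \eqref{eq-slide}. This proves \eqref{eq-chain}. The inverse matrix reads off $c(p_0)e(T_1h_{j_1})/a_1$ and the coefficients of the $x_i$, so it has the stated bound.
\end{proof}

\subsection{Construction of the frequencies}
Let $G$ be the basis from Proposition \ref{prop-real}.

\emph{A supply of chains.} Call a pattern rational if all $a_r$ and $\lambda_r$ are rational. Using Lemma \ref{lem-chain} with rapidly increasing $R$, choose one chain for each rational pattern. Let $Z_0$ be the set of all their joints and spare lines. Adding infinitely many further lines of each direction, we may arrange that $Z_0$ lies in a set $Z$ satisfying \eqref{eq-thin}, that different chains have no line in common, and that a bijection $\tau$ as above exists.

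For each facet $F$ choose a bump function $\phi_F\geq0$ on $F$, of norm $1$, such that $E_j:=\operatorname{span}\{\phi_F:F\subset\Gamma_j\}$ is suitable. If $\Gamma_j\cap(-\Gamma_j)$ is a null set, take the $\phi_F$ supported off $-\Gamma_j$. Otherwise $h_j=0$, by our choice of origin. Then take the restrictions to the facets of an even bump function supported in the relative interior of $\Gamma_j\cap(-\Gamma_j)$. The projection $\psi$ of an atom satisfies $\psi(-x)=\overline{\psi(x)}$ on the hyperplanes containing $\Gamma_j$, so it has a Hermitian extension.

Let $W,\Phi_0$ be as in Lemma \ref{lem-room}, and let $U$ be the family of all basic atoms of the lines in $Z_0$. By \eqref{eq-thin}, $\Phi_0^*U=B+K$, where $K$ is compact of norm $O(\eta)$ and $B$ is block diagonal, with one block for each line. The blocks depend only on the direction, and are invertible since $\int\phi_F\,d\sigma>0$. Thus
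$$[W,\Phi_0]^*\,[W,U]=\begin{pmatrix}I&W^*U\\0&B\end{pmatrix}+O(\eta).$$
We take $\eta$ small, so that
$$T:=[WG,U]$$
is a Riesz basis. Put $\Theta:=B^{-1}\Phi_0^*$. By Lemma \ref{lem-room}(a), $\Theta T-[0,I]$ is compact, and hence so is $\Theta-[0,I]T^{-1}$.

Let $L$ be a large integer. Remove finitely many lines from $Z_0$ to obtain a $20L$-separated set $Z_1$ such that
\begin{equation}\label{eq-dual}
\|P_1T^{-1}-P_1\Theta\|\le2^{-L},
\end{equation}
where $P_1$ selects the coordinates of the basic atoms of $Z_1$.

\emph{Clearing a neighborhood of $Z_1$.} Take $G_L$ from Lemma \ref{lem-room}(b). For each $j$ fix a unit vector $\vartheta\perp\nu_j$, and let $z(x)=e(\vartheta\cdot x/q)$, where the integer $q$ is so large that $|1-z|\le\frac14$ on $\Gamma$. With $k=2Lq$, the binomial series for $z^{-k}$ gives
$$\Big|1-z^k\sum_{l=0}^{2k}\binom{k+l-1}{l}(1-z)^l\Big|\le\sum_{l>2k}2^{k+l}4^{-l}=2^{-k}\quad\text{on }\Gamma.$$
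The polynomial approximating $1$ here is a real combination of $O(L)$ exponentials $e_{t\vartheta}$ with $2L\le t\le6L$. Multiply by it every atom of $G_L$ of direction $j$ that lies within distance $L$ of $Z_1$. We obtain a real $L^C$-sparse family $G'=(g_i')$ such that
\begin{equation}\label{eq-cleared}
\|WG-G'\|=O(L^{-N}),\qquad\dist(u,Z_1)\geq L\ \text{ for all atoms $u$ of }G'.
\end{equation}
The coefficients of $G'$ may be exponentially large in $L$. This is harmless, because the bound for $b_{vr}$ in Lemma \ref{lem-chain} does not depend on them.

After discarding zero terms and reordering, each $g_i'$ is the sum of a pattern of length at most $L^C$. If all directions are single, we first make the coefficients equal. This is possible because then $h_j\ne0$ and $u_{j,\lambda+t\nu_j}+u_{j,\lambda-t\nu_j}=2\cos(2\pi th_j)u_{j,\lambda}$. As $\|g_i'\|\gtrsim1$, the numbers $|a_1|$ of these patterns are bounded above and below in terms of $L$.

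Let $M$ be another large integer. We regard each element $v$ of $U$ as the sum of the pattern in which $v$ is repeated $M$ times with coefficient $1/M$. Now every element of $[G',U]$ has a pattern.

\emph{Assigning the chains.} Let $\epsilon>0$ be small, and enumerate $[G',U]$. At step $i$, label the first unlabeled element a \emph{root}. Choose a rational pattern with the same length and directions as the pattern of this root, whose coefficients and frequencies are within $\epsilon2^{-i}$ of the original ones. We require that its chain has not been used, has all its lines in $Z_1$, and has no root among the basic atoms of its joints. These conditions exclude only finitely many rational patterns. Assign this chain to the root, and label the basic atoms of its joints \emph{linked}.

In the end every element has exactly one label. All $g_i'$ and all basic atoms of spare lines are roots. Let $\Lambda$ be the union of the frequencies of the assigned chains.

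\subsection{Invertibility}
Let $S$ be the family obtained from $[G',U]$ by replacing each root by the function $f_0$ of its chain, and each linked atom $v$ by $f_v$. By Lemma \ref{lem-chain}, $S$ is obtained from $(e_\lambda)_{\lambda\in\Lambda}$ by a block diagonal matrix that is bounded and has a bounded inverse. So it remains to show that $S$ is a Riesz basis. This also implies that no frequency is repeated.

Define $S_0$ by the formulas \eqref{eq-chain}, with the same $b_{vr},y_0,y_v$, but with the original $a_r,u_r$ in place of their rational approximations. Then
\begin{equation}\label{eq-rational}
\|S-S_0\|\lesssim_{L,M}\epsilon.
\end{equation}
Divide the coordinates into three groups: the indices of $G'$, the linked atoms, and the atoms that are roots. We claim that
\begin{equation}\label{eq-matrix}
T^{-1}S_0=\begin{pmatrix}
I+O(L^{-N})&O(L^C)&0\\
O(L^{-N})&I+O(L^{-N})&0\\
O_{L,M}(1)&O_{L,M}(1)&I+O(M^{-1/2})
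\end{pmatrix},
\end{equation}
with constants independent of $\epsilon$ and of the assignment.

The terms $y_0,y_v$ are combinations of elements of $U$ in the third group, so they contribute only to the third row. Different chains have different spare lines, so these contributions are $O_{L,M}(1)$. The first column now follows from \eqref{eq-cleared}. For a root in the third group, $y_0$ has $O(M)$ coefficients of size $O(1/M)$. This gives the third column.

For the second column we must estimate the terms $\sum_rb_{vr}u_r$. If the root of the chain is in the third group, this term is a multiple of that root, and contributes $O_M(1)$ to the third row only. Let $Y$ be the family of these terms for the remaining linked atoms. It is the product of the family of all atoms of $G'$ and a block diagonal matrix with blocks of size $O(L^C)$ and entries $O(1)$. So $\|Y\|=O(L^C)$.

The rows of $P_1\Theta$ are inner products with functions $e_{\xi_\ell}\psi$, where $\ell\in Z_1$ and $\psi$ belongs to a finite subset of $\bigcup E_j$. Their values on an atom $u$ decay rapidly in $\dist(u,\ell)$, which is at least $L$ for the atoms of $G'$. Schur's test gives $\|P_1\Theta Y\|=O(L^{-N})$. By \eqref{eq-dual}, also $\|P_1T^{-1}Y\|=O(L^{-N})$. Since all linked atoms lie on lines of $Z_1$, this proves \eqref{eq-matrix}.

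The upper left $2\times2$ block of \eqref{eq-matrix} differs by $O(L^{-N})$ from a triangular operator whose inverse has norm $O(L^C)$. We fix $L$ so large that this block is invertible, and $M$ so large that the lower right block is. Then $S_0$ is invertible, with a bound for $\|S_0^{-1}\|$ independent of $\epsilon$. By \eqref{eq-rational}, $S$ is invertible when $\epsilon$ is small. This completes the proof of Theorem \ref{thm-main}.

\section{A strictly convex example}\label{sec-strict}
In this section we prove Theorem \ref{thm-strict}. The surface is a limit of $C^1$ convex surfaces that are flat almost everywhere.

\subsection{The surfaces}
Let $I_1=[0,1],I_2,\dots$ be the compact subintervals of $[0,\infty)$ with distinct rational endpoints. In $I_i$, construct the symmetric Cantor set whose $2^k$ intervals of generation $k$ have length $l_k$, where $\omega(l_k)=2^{-k}\omega(|I_i|)$. Concavity gives $l_{k+1}\le l_k/2$, and $\omega(t)/t\to\infty$ gives $2^kl_k\to0$. So this is a null set, and its natural measure gives mass $O(\omega(t))$ to intervals of length $t$. Let $f_i$ be the even convex function with $f_i(0)=f_i'(0)=0$ whose second derivative on $[0,\infty)$ is a small positive multiple of this measure, so that $|f_i'|\le1$ and $f_i'$ has modulus of continuity at most $\omega$.

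For $\epsilon_1=1$ and $0<\epsilon_j\le2^{-j}$, $j\ge2$, to be chosen, put
$$H_j(x):=\sum_{i\le j}\epsilon_i\sum_{l=1}^df_i(x_l),\qquad\Gamma^j:=\{H_j=1\},\qquad\Gamma:=\{\lim_jH_j=1\}.$$
The limit function is even and strictly convex, and its gradient has modulus of continuity $O(\omega)$. So $\Gamma$ has the required geometric properties, and $\Gamma^j\to\Gamma$ in $C^1$ as radial graphs. We identify all the $L^2$ spaces unitarily with $\mathcal H=L^2(S^{d-1})$, by radial projection and the square root of its Jacobian.

A \emph{$j$-box} is a product of $d$ components of $\R\setminus\bigcup_{i\le j}\supp f_i''$. The function $H_j$ is affine on each $j$-box, and we call the nonempty intersections of $\Gamma^j$ with $j$-boxes its \emph{faces}. Since $f_1'$ vanishes only at $0$, each coordinate function has just two critical points on $\Gamma^j$. Hence the faces cover $\Gamma^j$ up to a null set. If $H_j$ is constant on a segment with endpoints in $j$-boxes, then each of its convex summands is affine there, so the two boxes coincide. Hence a face $F$ is parallel only to itself and to $-F$.

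Fix $\rho>\operatorname{diam}\Gamma^1$ and write $n=d-1$. For a pair of faces $\pm F\subset\{\nu\cdot x=\pm h\}$, identify $\nu^\perp$ isometrically with $\R^n$, and consider the functions
\begin{equation}\label{eq-parseval}
(2\rho^n)^{-1/2}\,e_\lambda\1_{F\cup(-F)},\qquad\lambda\in\rho^{-1}\Z^n+\{0,\nu/(4h)\}.
\end{equation}
Taken over all pairs, they form a system $\mathcal A_j(\epsilon_j)$ whose frame operator $\sum\langle\cdot,u\rangle u$ is the identity. For $j\geq2$ this remains true when $\epsilon_j=0$, in which case the $j$-boxes subdivide the faces of $\Gamma^{j-1}$. With a continuous choice of the identifications, each vector of $\mathcal A_j(0)$ is the limit in $\mathcal H$ of the corresponding vector of $\mathcal A_j(\epsilon_j)$ as $\epsilon_j\to0$.

\subsection{Selecting a frame}
Let $\eta_j=2^{-j-2}$. We construct finite rank orthogonal projections $0=P_0=P_1\le P_2\le\cdots$ tending strongly to $I$, and finite subsystems $\mathcal B_j\subset\mathcal A_j(\epsilon_j)$, whose frame operators $S_j\le I$ satisfy
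\begin{equation}\label{eq-bands}
S_j\geq P_{j+1}-P_j-2\eta_j,\qquad\|S_j^{1/2}P_{j-1}\|\le\eta_j,\qquad S_j=S_jP_{j+2}.
\end{equation}
Each $\mathcal B_j$ will be taken from a cofinite subsystem of $\mathcal A_j(\epsilon_j)$ whose frame operator $R_j$ satisfies
\begin{equation}\label{eq-tail}
R_j\geq I-P_j-\eta_j,\qquad\|P_{j-1}R_jP_{j-1}\|<\eta_j^2.
\end{equation}
We start with $R_1=I$. At stage $j\geq2$ we make three choices, in the following order.

First choose a finite part $\mathcal C_j$ of $\mathcal A_j(0)$ so large that its complement satisfies the second inequality in \eqref{eq-tail}. Let the range of $P_j\geq P_{j-1}$ contain $\mathcal C_j$, the system $\mathcal B_{j-2}$ (with $\mathcal B_0=\emptyset$), and the first $j$ vectors of a fixed orthonormal basis. The frame operator of the complement of $\mathcal C_j$ is then at least $I-P_j$.

Next choose $\mathcal B_{j-1}$. Write $Q=P_j-P_{j-1}$ and $\eta=\eta_{j-1}$, and let $S$ run through the partial sums of $R_{j-1}$. As $Q$ has finite rank, $Q(S+2\eta)^{-1}Q$ converges in norm to $Q(R_{j-1}+2\eta)^{-1}Q$, which is at most $(1+\eta)^{-1}$ by \eqref{eq-tail}. So $S+2\eta\geq Q$ for some partial sum, and we take this to be $S_{j-1}$.

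Finally choose $\epsilon_j$, and remove from $\mathcal A_j(\epsilon_j)$ the vectors corresponding to $\mathcal C_j$. By continuity of these finitely many vectors, \eqref{eq-tail} holds for every sufficiently small $\epsilon_j>0$.

This gives \eqref{eq-bands}. Therefore $\sum S_j\geq\frac12$, while
$$\|S_j^{1/2}f\|\le\|(P_{j+2}-P_{j-1})f\|+\eta_j\|f\|$$
gives $\sum S_j\le7$. After removing the factor $(2\rho^n)^{-1/2}$ in \eqref{eq-parseval}, the union of the $\mathcal B_j$ is a frame for $\mathcal H$ with bounds $\rho^n$ and $14\rho^n$.

\subsection{Passing to exponentials}
As soon as $\mathcal B_j$ is chosen, and before $\epsilon_{j+1}$ is, we attach to each of its elements $u=e_\lambda\1_{F\cup(-F)}$ a frequency $\lambda'=\lambda+t\nu$ with $th\in\Z$. On $\Gamma^j$ we have $e_{\lambda'}=u+r_u$, where $r_u$ is supported on the other faces and $\|r_u\|^2\le\sigma(\Gamma^1)$. None of those faces is normal to $\nu$, so $r_u\to0$ weakly as $t\to\infty$, by the Riemann--Lebesgue lemma.

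Choosing the numbers $t$ successively large, we can make the $\lambda'$ separated and $\sum_{u\ne u'}|\langle r_u,r_{u'}\rangle|\le1$, the sum being over all stages. The family $(r_u)$ then has norm at most $(\sigma(\Gamma^1)+1)^{1/2}$. We also take $\epsilon_{j+1}$ so small that passing from $\Gamma^j$ to $\Gamma^{j+1}$ changes the finitely many vectors $e_{\lambda'}\in\mathcal H$ chosen so far by at most $2^{-j}$ in total.

Thus the family $(e_{\lambda'})$ on $\Gamma$ differs from a frame with lower bound $\rho^n$ by a family of norm at most $(\sigma(\Gamma^1)+1)^{1/2}+1$. This number does not depend on $\rho$. If $\rho^{n/2}$ exceeds it, $(e_{\lambda'})$ is a Fourier frame on $\Gamma$, and Theorem \ref{thm-strict} is proved.

\end{document}
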